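\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\op}{\mathrm{op}}
\begin{document}
\allowdisplaybreaks
\title{Max-sliced Wasserstein bounds by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Boedihardjo's dimension-free bounds for the expected max-sliced 1-Wasserstein distance between a probability measure on a Hilbert or Banach space and its empirical measure. The original proof uses the majorizing measure theorem and entropy estimates for Lipschitz functions. We instead use the Sudakov--Fernique inequality to sort the projected sample, and then sum by parts. No chaining or covering numbers are involved. The argument gives explicit constants and, in Hilbert spaces, works under a weaker moment assumption.
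\end{abstract}
\maketitle

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent random vectors in $\R^d$ with common distribution $\mu$, and let $\mu_n=\frac1n\sum_{i=1}^n\delta_{X_i}$. How well does $\mu_n$ reproduce all the one-dimensional marginals of $\mu$ at once? A natural measure of the error is the max-sliced Wasserstein distance
\[W_{k,1}(\mu,\mu_n)=\sup_{\|v\|_2=1}W_k(v_\#\mu,v_\#\mu_n).\]
Here $v_\#\mu$ is the image of $\mu$ under $\langle\cdot,v\rangle$, and $W_k$ is the Wasserstein distance of order $k$ on the line. Boedihardjo \cite{Boe} found essentially sharp bounds for this error when $k=1$, and deduced a bound for $k=2$. In this paper, we give a simpler proof of these bounds.

\subsection{Max-sliced 1-Wasserstein distance}
Let $T$ be the set of 1-Lipschitz functions $f:\R\to\R$ with $f(0)=0$. Kantorovich--Rubinstein duality gives
\begin{equation}\label{dual}
W_{1,1}(\mu,\mu_n)=\sup_{f\in T,\ \|v\|_2\leq1}\ \frac1n\sum_{i=1}^n\bigl(f(\langle X_i,v\rangle)-\E f(\langle X_i,v\rangle)\bigr).
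\end{equation}
\begin{problem}\label{prob}
Estimate the expectation of (\ref{dual}) independently of the dimension.
\end{problem}
For one fixed $f$, symmetrization and the contraction principle \cite{LT} solve this problem. The difficulty is that $f$ and $v$ vary together. When $\mu$ is supported on the centered ball of radius $r$, the known upper bounds include the following.
\begin{enumerate}
\item $Crd/\sqrt n$ by \cite[Proposition 1]{Nietert}, and $Cr\sqrt{d/n}$ by \cite[Theorem 2]{Olea}.
\item $Cr(\ln n)^{3/2}/\sqrt n$ for $n\geq2$, by symmetrization and a theorem of Golowich, Rakhlin and Shamir on compositions with Lipschitz functions \cite[Theorem 4]{GRS}.
\item $Cr/\sqrt n$, which is optimal, by \cite{Boe}.
\end{enumerate}
For results under other assumptions on $\mu$, see \cite{BM1,BM2,HRW}. The bound (3) is a special case of the main theorem of \cite{Boe}, which we state in its Hilbert space form.

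\begin{theorem}[{\cite[Theorem 1.1]{Boe}}]\label{hilbert}
Let $\mu$ be a probability measure on a separable Hilbert space with a finite moment of some order greater than $2$. Then
\[\E W_{1,1}(\mu,\mu_n)\leq\frac{C}{\sqrt n}\inf_{0<\delta\leq1}\frac1{\sqrt\delta}\left(\E\|X_1\|^{2+\delta}\right)^{\frac1{2+\delta}}.\]
If $\E X_1=0$, then also
\[\E W_{1,1}(\mu,\mu_n)\geq\frac{1}{2\sqrt{2n}}\,\E\|X_1\|.\]
\end{theorem}

On a Banach space $E$, the maps $\langle\cdot,v\rangle$ are replaced by the functionals $v^*$ in the dual unit ball $B_{E^*}$. Below, the $g_i$ are standard Gaussian variables and the $\epsilon_i$ are uniform signs, independent of each other and of the sample.

\begin{theorem}[{\cite[Theorem 1.2]{Boe}}]\label{banach}
Let $E$ be a Banach space with separable dual, and let $\mu$ be a probability measure on $E$ with a finite first moment. Then
\[\E W_{1,1}(\mu,\mu_n)\leq\frac Cn\E\Bigl\|\sum_{i=1}^ng_iX_i\Bigr\|+\frac{C\sqrt{\ln n}}{n}\,\E\sup_{v^*\in B_{E^*}}\Bigl(\sum_{i=1}^n|v^*(X_i)|^2\Bigr)^{\frac12}.\]
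If $\E X_1=0$, then also
\[\E W_{1,1}(\mu,\mu_n)\geq\frac1{2n}\E\Bigl\|\sum_{i=1}^n\epsilon_iX_i\Bigr\|.\]
\end{theorem}

The substance of both theorems is the upper bound. In \cite{Boe}, symmetrization leads to a Gaussian process indexed by the pairs $(f,v^*)$. The two indices are separated using both directions of Talagrand's majorizing measure theorem. The index $f$ is then handled by Dudley's integral and an estimate for the covering numbers of $T$ in a weighted uniform norm.

We keep the symmetrization and replace the rest by three short lemmas. The new observation is Lemma \ref{sort}, which allows us to sort the numbers $v^*(X_1),\ldots,v^*(X_n)$, separately for each $v^*$, before pairing them with $g_1,\ldots,g_n$. After sorting, a single random walk controls all $f$ and all $v^*$.

\begin{remark}
The proof gives $C=57$ in Theorem \ref{hilbert}. It also gives the rate $n^{-1/2}$ whenever $\int_0^\infty\sqrt{\mathbb P(\|X_1\|>t)}\,dt<\infty$ (Corollary \ref{lorentz}). On the real line, this condition is necessary for that rate \cite[Section 3]{BL}.
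\end{remark}
\begin{remark}
Section 2 of \cite{Boe} also contains an extension to projections of rank $s\geq2$, which is not used for the main results of that paper. Sorting relies on the order of the real line, and we do not treat this extension.
\end{remark}

\subsection{Max-sliced 2-Wasserstein distance}
The second main result of \cite{Boe} follows from Theorem \ref{banach}, so it too can be proved without chaining.

\begin{theorem}[{\cite[Theorem 1.4]{Boe}}]\label{two}
Let $\mu$ be a probability measure on $\{x\in\R^d:\|x\|_2\leq r\}$ that is invariant under $x\mapsto-x$. Put $\Sigma=\E X_1X_1^T$ and $\widetilde\mu_n=\frac1{2n}\sum_{i=1}^n(\delta_{X_i}+\delta_{-X_i})$. Then for $n\geq2$,
\[\E\left[W_{2,1}(\mu,\widetilde\mu_n)^2\right]\leq C\left(\frac{r^2\ln n}{n}+\sqrt{\frac{r^2\|\Sigma\|_{\op}\ln n}{n}}\,\right).\]
\end{theorem}

\subsection{Some definitions}
The letter $C$ stands for a universal constant that may change from line to line, and $\|\,\|_{\op}$ is the operator norm. We write $g=(g_1,\ldots,g_n)$.

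Functions of a real variable act on vectors entry by entry. This defines $f(u)$, $|u|$ and $u_+$ for $u\in\R^n$, where $t_+=\max(t,0)$. The vector $u\dn$ lists the entries of $u$ in nonincreasing order.

The suprema below can be restricted to countable dense subsets of their index sets (on $T$, for locally uniform convergence), so they are measurable.

\subsection{Organization of this paper}
Section 2 proves Theorems \ref{hilbert} and \ref{banach}. Their upper bounds are Corollaries \ref{corhilbert} and \ref{corbanach}, and their lower bounds are Proposition \ref{lower}. Section 3 deduces Theorem \ref{two}. The lower bounds and this deduction follow \cite{Boe} and are included for completeness.

\section{Max-sliced 1-Wasserstein distance}
We first bound $\E\sup_{f\in T,\,v\in V}\langle g,f(v)\rangle$ for an arbitrary bounded set $V\subset\R^n$. Applying this to the set of projections of the sample gives Theorem \ref{general}, which contains both upper bounds. The lower bounds come last.

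We use three textbook inequalities.

{\bf Symmetrization} \cite[Lemma 7.4]{vH}. If $\mathcal F$ is a countable class of measurable functions with $\E\sup_{F\in\mathcal F}|F(X_1)|<\infty$, then
\begin{equation}\label{symm}
\E\sup_{F\in\mathcal F}\sum_{i=1}^n\bigl(F(X_i)-\E F(X_i)\bigr)\leq\sqrt{2\pi}\;\E\sup_{F\in\mathcal F}\sum_{i=1}^ng_iF(X_i).
\end{equation}

{\bf Sudakov--Fernique inequality} \cite[Theorem 7.2.11]{Ver}. If two centered separable Gaussian processes satisfy $\E(Y_s-Y_t)^2\leq\E(Z_s-Z_t)^2$ for all $s,t$, then $\E\sup_tY_t\leq\E\sup_tZ_t$.

{\bf Doob's inequality.} Every martingale $M_1,\ldots,M_m$ satisfies $\E\max_kM_k^2\leq4\,\E M_m^2$.

\medskip
Rearrangements are a familiar tool for max-sliced distances (see \cite{BM1}), and it is classical that sorting decreases Euclidean distances. We combine this with the fact that $\|f(u)-h(u)\|_2$ does not depend on the order of the entries of $u$.

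\begin{lemma}\label{sort}
For all $f,h\in T$ and $u,v\in\R^n$,
\[\|f(u)-h(v)\|_2\leq\|f(u\dn)-h(v\dn)\|_2+2\|u-v\|_2.\]
\end{lemma}
\begin{proof}
Since $h$ is 1-Lipschitz,
\begin{align*}
\|f(u)-h(v)\|_2&\leq\|f(u)-h(u)\|_2+\|u-v\|_2\\
&=\|f(u\dn)-h(u\dn)\|_2+\|u-v\|_2\\
&\leq\|f(u\dn)-h(v\dn)\|_2+\|u\dn-v\dn\|_2+\|u-v\|_2.
\end{align*}
Finally, $\|u\dn-v\dn\|_2\leq\|u-v\|_2$ by the rearrangement inequality $\langle u,v\rangle\leq\langle u\dn,v\dn\rangle$.
\end{proof}

For a sorted vector, summation by parts removes $f$. Define $A=(A_1,\ldots,A_n)$ by
\[S_k=g_1+\ldots+g_k,\qquad A_j=\max_{j\leq k\leq n}\frac{|S_k|}{k}.\]
Maximal averages of this kind are a standard device in isotonic regression (see, e.g., \cite{Zhang}).

\begin{lemma}\label{abel}
We have $\E A_j^2\leq4/j$ for every $j$. Moreover, if $f\in T$ and $u_1\geq\ldots\geq u_n\geq0$, then $\langle g,f(u)\rangle\leq\langle A,u\rangle$.
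\end{lemma}
\begin{proof}
By exchangeability, $\E[S_k/k\mid S_{k+1},\ldots,S_n]=S_{k+1}/(k+1)$. Thus $S_n/n,\ldots,S_j/j$ is a martingale, and Doob's inequality gives $\E A_j^2\leq4\,\E(S_j/j)^2=4/j$.

Each of $A_1,\ldots,A_k$ is at least $|S_k|/k$, so $|S_k|\leq A_1+\ldots+A_k$. With $u_{n+1}=0$, we get
\begin{align*}
\langle g,f(u)\rangle&=\sum_{k=1}^nS_k\bigl(f(u_k)-f(u_{k+1})\bigr)\\
&\leq\sum_{k=1}^n(A_1+\ldots+A_k)(u_k-u_{k+1})=\langle A,u\rangle.\qedhere
\end{align*}
\end{proof}

One Gaussian comparison joins these two lemmas. As in the usual proof of Chevet's inequality \cite{LT}, we compare with a sum of two independent processes.

\begin{lemma}\label{main}
For every nonempty bounded set $V\subset\R^n$,
\[\E\sup_{f\in T,\,v\in V}\langle g,f(v)\rangle\leq4\sqrt2\;\E\sup_{v\in V}\langle g,v\rangle+2\sqrt2\;\E\sup_{v\in V}\langle A,|v|\dn\rangle.\]
\end{lemma}
\begin{proof}
Let $g'$ be an independent copy of $g$. For $f\in T$ and $v\in V$, put
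\[Y_{f,v}=\langle g,f(v_+)\rangle,\qquad Z_{f,v}=\sqrt2\,\langle g,f((v_+)\dn)\rangle+2\sqrt2\,\langle g',v\rangle.\]
Apply Lemma \ref{sort} to $u_+$ and $v_+$. Since $\|u_+-v_+\|_2\leq\|u-v\|_2$ and $(a+2b)^2\leq2a^2+8b^2$,
\begin{align*}
\E(Y_{f,u}-Y_{h,v})^2&\leq2\|f((u_+)\dn)-h((v_+)\dn)\|_2^2+8\|u-v\|_2^2\\
&=\E(Z_{f,u}-Z_{h,v})^2.
\end{align*}
So $\E\sup Y_{f,v}\leq\E\sup Z_{f,v}$ by the Sudakov--Fernique inequality. By Lemma \ref{abel} and the entrywise inequality $(v_+)\dn\leq|v|\dn$, it follows that
\begin{equation}\label{half}
\E\sup_{f\in T,\,v\in V}\langle g,f(v_+)\rangle\leq\sqrt2\;\E\sup_{v\in V}\langle A,|v|\dn\rangle+2\sqrt2\;\E\sup_{v\in V}\langle g,v\rangle.
\end{equation}
The right hand side is the same for $-V$ as for $V$. Also $f(v)=f(v_+)+\check f((-v)_+)$, where $\check f(t)=f(-t)$ is again in $T$. Adding (\ref{half}) for $V$ and for $-V$ completes the proof.
\end{proof}

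\begin{theorem}\label{general}
Let $E$ and $\mu$ be as in Theorem \ref{banach}. Let $2\leq p<\infty$ and $\frac1p+\frac1q=1$, and put $K_{n,p}=(\sum_{j=1}^nj^{-q/2})^{1/q}$. Then
\[\E W_{1,1}(\mu,\mu_n)\leq\frac{8\sqrt\pi}{n}\left[\E\Bigl\|\sum_{i=1}^ng_iX_i\Bigr\|+K_{n,p}\,\E\sup_{v^*\in B_{E^*}}\Bigl(\sum_{i=1}^n|v^*(X_i)|^p\Bigr)^{\frac1p}\right].\]
\end{theorem}
\begin{proof}
Apply (\ref{symm}) to the functions $f\circ v^*$, which satisfy $|f(v^*(x))|\leq\|x\|$. Then condition on the sample and apply Lemma \ref{main} to
\[V=\{(v^*(X_1),\ldots,v^*(X_n)):v^*\in B_{E^*}\}.\]
Since $\sup_{v\in V}\langle g,v\rangle=\|\sum_ig_iX_i\|$, we obtain
\begin{equation}\label{master}
\E W_{1,1}(\mu,\mu_n)\leq\frac{8\sqrt\pi}{n}\left[\E\Bigl\|\sum_{i=1}^ng_iX_i\Bigr\|+\frac12\,\E\sup_{v\in V}\langle A,|v|\dn\rangle\right].
\end{equation}
Now $\langle A,|v|\dn\rangle\leq\|A\|_q\|v\|_p$, and $A$ is independent of $V$. As $1\leq q\leq2$, Jensen's inequality and Lemma \ref{abel} give
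\[\E\|A\|_q\leq\Bigl(\sum_{j=1}^n(\E A_j^2)^{q/2}\Bigr)^{1/q}\leq2K_{n,p}.\qedhere\]
\end{proof}

\begin{corollary}\label{corhilbert}
The upper bound in Theorem \ref{hilbert} holds with $C=57$.
\end{corollary}
\begin{proof}
Let $0<\delta\leq1$, $p=2+\delta$ and $m=(\E\|X_1\|^p)^{1/p}$. In a Hilbert space, $\E\|\sum_ig_iX_i\|^2=n\,\E\|X_1\|^2$. Also $|v^*(X_i)|\leq\|X_i\|$. So by Jensen's inequality, the two expectations on the right in Theorem \ref{general} are at most $\sqrt n\,m$ and $n^{1/p}m$, respectively.

We have $1-\frac q2=\frac{\delta}{2+2\delta}\geq\frac\delta4$ and $\frac1q=\frac12+\frac{\delta}{4+2\delta}\leq\frac12+\frac\delta4$. Hence
\[K_{n,p}\leq\left(\int_0^nt^{-q/2}\,dt\right)^{\frac1q}\leq\left(\frac4\delta\right)^{\frac12+\frac\delta4}n^{\frac1q-\frac12}\leq\frac3{\sqrt\delta}\,n^{\frac12-\frac1p},\]
where the last step uses $x^{1/x}\leq e^{1/e}<\frac32$ with $x=4/\delta$. Therefore
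\[\E W_{1,1}(\mu,\mu_n)\leq\frac{8\sqrt\pi}{\sqrt n}\left(1+\frac3{\sqrt\delta}\right)m\leq\frac{57\,m}{\sqrt{\delta n}}.\qedhere\]
\end{proof}

\begin{corollary}\label{corbanach}
The upper bound in Theorem \ref{banach} holds.
\end{corollary}
\begin{proof}
Take $p=2$ in Theorem \ref{general}. If $n\geq2$, then $K_{n,2}^2\leq1+\ln n\leq3\ln n$. If $n=1$, the second term in the bracket is $\E\|X_1\|=\sqrt{\pi/2}\;\E\|g_1X_1\|$, a constant multiple of the first.
\end{proof}

The next refinement is not needed for the theorems in the introduction.

\begin{corollary}\label{lorentz}
Let $\mu$ be a probability measure on a separable Hilbert space with $\Lambda:=\int_0^\infty\sqrt{\mathbb P(\|X_1\|>t)}\,dt<\infty$. Then $\E W_{1,1}(\mu,\mu_n)\leq43\Lambda/\sqrt n$.
\end{corollary}
\begin{proof}
The function $\varphi(t)=\sqrt{\mathbb P(\|X_1\|>t)}$ is nonincreasing, so
\[\E\|X_1\|^2=\int_0^\infty2t\varphi(t)^2\,dt\leq\int_0^\infty2\varphi(t)\int_0^t\varphi(s)\,ds\,dt=\Lambda^2.\]
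Thus $\E\|\sum_ig_iX_i\|\leq\sqrt n\,\Lambda$. Let $R=(\|X_1\|,\ldots,\|X_n\|)\dn$, and let $N(t)$ be the number of $i$ with $\|X_i\|>t$. In (\ref{master}) we have $|v|\dn\leq R$ entrywise, and
\[\frac12\,\E\langle A,R\rangle\leq\E\sum_{j=1}^n\frac{R_j}{\sqrt j}=\E\int_0^\infty\sum_{j\leq N(t)}\frac1{\sqrt j}\,dt\leq2\int_0^\infty\sqrt{\E N(t)}\,dt=2\sqrt n\,\Lambda.\]
It remains to note that $24\sqrt\pi<43$.
\end{proof}

We end the section with the lower bounds.

\begin{proposition}\label{lower}
The lower bounds in Theorems \ref{hilbert} and \ref{banach} hold.
\end{proposition}
\begin{proof}
Since $\E X_1=0$, the choice $f(t)=t$ gives $W_{1,1}(\mu,\mu_n)\geq\frac1n\|\sum_iX_i\|$. For fixed signs, $\sum_i\epsilon_iX_i$ is a difference of two subsums of $\sum_iX_i$. Each subsum is a conditional expectation of the full sum, so by Jensen's inequality,
\[\E\Bigl\|\sum_{i=1}^n\epsilon_iX_i\Bigr\|\leq2\,\E\Bigl\|\sum_{i=1}^nX_i\Bigr\|\leq2n\,\E W_{1,1}(\mu,\mu_n).\]
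This is the bound in Theorem \ref{banach}. The Khintchine--Kahane inequality with its best constant \cite{LO} says that $\E\|\sum_i\epsilon_ix_i\|^2\leq2(\E\|\sum_i\epsilon_ix_i\|)^2$ for fixed vectors $x_i$. In a Hilbert space, it gives
\[\E\Bigl\|\sum_{i=1}^n\epsilon_iX_i\Bigr\|\geq\frac1{\sqrt2}\,\E\Bigl(\sum_{i=1}^n\|X_i\|^2\Bigr)^{\frac12}\geq\frac1{\sqrt{2n}}\sum_{i=1}^n\E\|X_i\|.\]
Dividing by $2n$ yields the bound in Theorem \ref{hilbert}.
\end{proof}

\section{Max-sliced 2-Wasserstein distance}
In this section, $\mu$ and $n$ are as in Theorem \ref{two}, and
\[D=\E\Bigl\|\sum_{i=1}^nX_iX_i^T\Bigr\|_{\op},\qquad G=\E\Bigl\|\sum_{i=1}^ng_iX_iX_i^T\Bigr\|_{\op}.\]
The following estimate goes back to Rudelson \cite{Rud}.

\begin{lemma}\label{matrix}
We have $G\leq2r\sqrt{D\ln n}$ and $D\leq2n\|\Sigma\|_{\op}+8\pi r^2\ln n$.
\end{lemma}
\begin{proof}
By \cite[Theorem 4.1.1]{Tropp}, fixed symmetric $m\times m$ matrices $B_i$ satisfy
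\[\E\Bigl\|\sum_ig_iB_i\Bigr\|_{\op}\leq\sqrt{2\ln(2m)}\,\Bigl\|\sum_iB_i^2\Bigr\|_{\op}^{1/2}.\]
Given the sample, apply this to $B_i=X_iX_i^T$ acting on the span of $X_1,\ldots,X_n$. Then $2\ln(2m)\leq4\ln n$ and $B_i^2\preceq r^2B_i$, so the first bound follows by Jensen's inequality. Next, (\ref{symm}) for the functions $\langle\cdot,v\rangle^2$ with $\|v\|_2=1$ gives
\[D\leq n\|\Sigma\|_{\op}+\sqrt{2\pi}\,G\leq n\|\Sigma\|_{\op}+\frac D2+4\pi r^2\ln n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\xi,\eta$ be symmetric real random variables. If $(a,b)$ is a coupling of $\xi^2$ and $\eta^2$, and $\epsilon$ is an independent uniform sign, then $(\epsilon\sqrt a,\epsilon\sqrt b)$ is a coupling of $\xi$ and $\eta$. Moreover, $(\sqrt a-\sqrt b)^2\leq|a-b|$. Hence the squared $W_2$ distance between the laws of $\xi$ and $\eta$ is at most the $W_1$ distance between the laws of $\xi^2$ and $\eta^2$.

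Let $E=(\R^{d\times d},\|\,\|_{\op})$ and $\Gamma(x)=xx^T$. For a unit vector $v$, the functional $M\mapsto\langle Mv,v\rangle$ lies in $B_{E^*}$ and sends $\Gamma(x)$ to $\langle x,v\rangle^2$. Since $\widetilde\mu_n$ and $\mu_n$ have the same image under $\Gamma$, we get
\[W_{2,1}(\mu,\widetilde\mu_n)^2\leq W_{1,1}(\Gamma_\#\mu,\Gamma_\#\mu_n).\]
By duality and the Cauchy--Schwarz inequality, with $c\in\R^n$ and $v,w\in\R^d$ ranging over unit vectors,
\[\sup_{v^*\in B_{E^*}}\Bigl(\sum_{i=1}^n|v^*(X_iX_i^T)|^2\Bigr)^{\frac12}=\sup_{c,v,w}\sum_{i=1}^nc_i\langle X_i,v\rangle\langle X_i,w\rangle\leq r\Bigl\|\sum_{i=1}^nX_iX_i^T\Bigr\|_{\op}^{\frac12}.\]
So Theorem \ref{banach}, applied to $\Gamma_\#\mu$, gives
\[\E\left[W_{2,1}(\mu,\widetilde\mu_n)^2\right]\leq\frac Cn\left(G+r\sqrt{D\ln n}\right).\]
Inserting the two bounds of Lemma \ref{matrix} finishes the proof.
\end{proof}

\end{document}
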